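\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\sn}[1]{\mathsf{#1}}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\GL}{\mathbb G}

\begin{document}
\title{Bi-directional Multi-hop Networks Meet the Cut-set Bound with Three Relay Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian network is studied in which $K$ pairs of users exchange messages through $L$ layers of single-antenna relays, and every node hears both adjacent layers. For $L\ge3$ and almost all constant channel gains, reciprocal or not, the sum degrees of freedom (DoF) is shown to be twice the size of the smallest layer. This is the cut-set bound, so the reverse traffic costs no DoF. In particular, with $K$ relays per layer all $2K$ users obtain a full DoF simultaneously. Three layers are needed for this. With $K\ge2$ relays per layer, two layers give exactly $3K/2$ DoF and one layer gives at most $4K/3$, even if the relays of a layer cooperate. Hence, unlike in one-way networks, adding hops increases the DoF.
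\end{abstract}

\begin{IEEEkeywords}
Bi-directional relaying, multi-hop networks, multiple unicast, degrees of freedom, interference neutralization.
\end{IEEEkeywords}

\section{Introduction}
A relay can serve two directions of traffic with one transmission. In the bi-directional relay channel, it decodes a lattice sum of two codewords and broadcasts it, and each user removes its own contribution. This comes within half a bit of capacity \cite{Wilson,Nam} and yields 2 degrees of freedom (DoF), twice the one-way value. The same doubling holds along a line of relays, each of which subtracts the echo of its own transmissions \cite{Zhang,Wilson}.

Chaaban, Sezgin and Avestimehr \cite{CSA} examined what happens when more users share the relay. They showed that the Y-channel and its $K$-user version still have only 2 DoF, which is below the cut-set bound. They ended by asking for the limits of bi-directional communication through several interfering relays, and noted that this was open even in terms of DoF.

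For one-way traffic the answer is known. The $2\times2\times2$ network has 2 DoF \cite{Gou}, and the $K\times K\times K$ network has $K$ DoF \cite{SA}. More generally, the DoF of a fully connected layered network equals the size of its smallest layer \cite[Cor.~1]{SA}. An earlier result of this type for fading networks is in \cite{JCJ}. The number of hops plays no role in the formula.

For two-way traffic with $K\ge2$ pairs, the work we know of concerns one relay layer. A single multi-antenna relay was treated in \cite{TianYener,LiuTao}, among others, and two separate relays in \cite{LLL,AAW}. The closest work is that of Ashraphijuo, Aggarwal and Wang \cite{AAW}. They showed that two pairs and two relays have between 2 and $8/3$ DoF for generic gains, and that the cut-set value 4 is reached when the two users of each pair have identical channels. Generic channels do not align the signals of two partners, and this suggests that the doubling is lost once several pairs share the relays. We show that it is recovered in full when the network is deep enough.

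\subsection{Main Contribution}
We consider $K$ pairs connected by $L$ relay layers of sizes $N_1,\dots,N_L$. The main result (Theorem~\ref{thm:main}) is that, for almost all constant gains, the sum DoF is
\begin{equation}\label{eq:main}
d_\Sigma=2\min\{K,N_1,\dots,N_L\}\qquad\text{for every }L\ge3 .
\end{equation}
When every layer has $K\ge2$ relays, the dependence on depth is as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Relay layers & $L=1$ & $L=2$ & $L\ge3$\\
\midrule
Two-way sum DoF & at most $4K/3$ & $3K/2$ & $2K$\\
\bottomrule
\end{tabular}
\end{center}
The one-layer entry serves only as a benchmark. For $K=2$ it is the bound of \cite{AAW}.

\subsubsection{Upper Bounds}
For \eqref{eq:main} the cut-set bound suffices. A genie-aided bound in the style of \cite{CSA} then gives the whole DoF region whenever the first or last relay layer is a bottleneck. For two layers we derive a new bound, which combines the dimension limit at the first relay layer with the interference limit at the far users. All bounds allow the users to adapt their inputs to what they have received.

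\subsubsection{Lower Bounds}
We first use real interference alignment \cite{CJ,Motahari} to make the constant network behave like a finite-field network in which every channel state occurs equally often. This allows states to be matched with one another, as in ergodic alignment \cite{NGJV} and in \cite{JCJ}. One-way matching schemes arrange for the product of the hop matrices to be diagonal. With two-way traffic all hops are active together, and their matrices must be generic \emph{jointly} in each slot. Our scheme meets this requirement by keeping several packets in flight, each with its own alignment matrix. The two ends of the network always work on different packets.

\subsubsection{Assessment}
The extra layers do not add signal dimensions, since every layer may have the same size. They add delay between the two ends, and this delay separates the alignment constraints that the two ends impose. Two layers cannot separate them, because one transmission is then heard both by the far users and by the near relay layer.

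Section~\ref{sec:model} gives the model. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:gap} combines them. Extensions follow in Section~\ref{sec:ext}. Logarithms are to base 2, $\lfloor\cdot\rfloor$ acts entrywise, and $x^i$ denotes $(x[1],\dots,x[i])$. Sans-serif letters denote quantities over the prime field $\Fp$.

\section{System Model}\label{sec:model}
The nodes form layers $0,1,\dots,L+1$, and layer $l$ has $N_l$ full-duplex single-antenna nodes. Layer $0$ consists of the $K$ \emph{left users} and layer $L+1$ of the $K$ \emph{right users}, so $N_0=N_{L+1}=K$. The other nodes are relays. The \emph{width} of the network is
\[
w=\min\{K,N_1,\dots,N_L\}.
\]
Link $l$ joins layers $l-1$ and $l$. It has a constant real forward matrix $F_l$ and backward matrix $B_l$, known to all nodes. At time $i$, layer $l$ receives
\begin{equation}\label{eq:channel}
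y_l[i]=F_l\,x_{l-1}[i]+B_{l+1}\,x_{l+1}[i]+z_l[i],
\end{equation}
where terms of nonexistent layers are omitted and all noise entries are i.i.d.\ $\mathcal N(0,1)$. Each node has average power at most $P\ge1$. We write $x_{l,k}$ and $y_{l,k}$ for the signals of node $k$ in layer $l$. When the layer is irrelevant, we name a node $v$ and write $h_{vu}$ for the gain from $u$ to $v$.

Left user $k$ has a message $m_k$ of rate $R_k$ for right user $k$, who has a message $m_k'$ of rate $R_k'$ for left user $k$. The messages are independent and uniform. We put $m=(m_k)_k$ and $m'=(m'_k)_k$. The input of a node at time $i$ is any function of its own past outputs and its message, if it has one. After $n$ channel uses, each user decodes from its outputs and its own message. A rate tuple is achievable if the average error probability can be made to vanish as $n\to\infty$.

\begin{definition}
The DoF region $\mathcal D$ consists of the nonnegative tuples $(d_k,d'_k)_{k\le K}$ for which there are achievable rates with $\liminf_{P\to\infty}R_k/(\frac12\log P)\ge d_k$, and likewise for $R'_k$. The sum DoF is $d_\Sigma=\lim_{P\to\infty}C_\Sigma/(\frac12\log P)$, where $C_\Sigma$ is the sum-capacity.
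\end{definition}

The set $\mathcal D$ is closed, and it is convex by time sharing. ``Almost all gains'' refers to Lebesgue measure on all the matrices $F_l,B_l$, or on the matrices $F_l$ alone in the reciprocal model $B_l=F_l^T$. Every genericity condition below involves at most one direction of each link, so the results hold in both models.

\section{Upper Bounds}\label{sec:upper}
Fix $P$ and a sequence of codes with vanishing error probability, and let $\Lambda=\frac n2\log P$. We write $a\lesssim b$ if $a\le b+cn$ for all large $n$, where $c$ depends on the network but not on $P$ or on the codes.

We work with the rounded sequences $\hx_v=\lfloor x_v^n\rfloor$ and $\hy_v=\lfloor y_v^n\rfloor$, in the spirit of the discrete superposition model \cite{AnandKumar}. The next lemma makes the network deterministic at a cost of $O(n)$ bits.

\begin{lemma}\label{lem:round}
There is a random variable $\Phi$ with the following properties.
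\begin{enumerate}
\item[(i)] Given $\Phi$, the symbol $\hx_v[i]$ is a function of $\hy_v^{i-1}$ and the message of $v$, if any. Moreover, $\hy_v[i]-\lfloor\sum_uh_{vu}\hx_u[i]\rfloor$ is a function of $\Phi$.
\item[(ii)] $I(m,m';\Phi)\lesssim0$.
\item[(iii)] $H(\hx_v)\lesssim\Lambda$ and $H(\hy_v)\lesssim\Lambda$ for every node $v$.
\item[(iv)] $H(m_k|m'_k,\hy_{L+1,k},\Phi)\lesssim0$ and $H(m'_k|m_k,\hy_{0,k},\Phi)\lesssim0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
\end{IEEEproof}

\emph{In the rest of this section, all entropies and functional relations are conditioned on $\Phi$.} By (ii), the entropy of a set of messages, given any of the others, is $\gtrsim n$ times the sum of their rates. By (i) and induction on time, we have three further facts.
\begin{itemize}
\item For a relay layer $l$, $\hy_l$ determines $\hx_l$.
\item The sequence $\hx_1$ determines $\hy_0$, and $\hx_L$ determines $\hy_{L+1}$.
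\item The pair $(\hx_l,m')$ determines all rounded signals in the layers to the right of $l$. Likewise, $(\hx_l,m)$ determines those to the left.
\end{itemize}

\subsection{Cut-set Bounds}
\begin{theorem}\label{thm:cut}
Every tuple in $\mathcal D$ satisfies $d_k,d'_k\le1$, $\sum_kd_k\le w$ and $\sum_kd'_k\le w$. Moreover, $C_\Sigma\le w\log P+O(1)$.
\end{theorem}
\begin{IEEEproof}
By (iv) and (iii), $nR_k\lesssim H(m_k|m'_k)\lesssim H(\hy_{L+1,k})\lesssim\Lambda$. For a relay layer $l$, the pair $(\hy_l,m')$ determines $\hy_{L+1}$. Hence $n\sum_kR_k\lesssim H(m|m')\lesssim H(\hy_l)\lesssim N_l\Lambda$. The reverse direction is symmetric.
\end{IEEEproof}

\subsection{Genie-aided Bounds}
The first bound adapts the side-information argument of \cite{CSA}.

\begin{lemma}\label{lem:genie}
Every tuple in $\mathcal D$ satisfies $\sum_k\max\{d_k,d'_k\}\le\min\{N_1,N_L\}$.
\end{lemma}
\begin{IEEEproof}
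Let $S$ be a set of pairs. Give an observer $\hy_1$, the messages $m_k$ for $k\in S$, and the messages $m'_k$ for $k\notin S$. It knows $\hy_0$, so by (iv) it learns $m'_k$ for $k\in S$ up to $O(n)$ bits. It then has all of $m'$, computes $\hy_{L+1}$, and learns $m$ up to $O(n)$ bits. Therefore
\[
n\sum_{k\in S}R'_k+n\sum_{k\notin S}R_k\lesssim H(\hy_1)\lesssim N_1\Lambda .
\]
Take $S=\{k:d'_k\ge d_k\}$. The bound with $N_L$ is symmetric.
\end{IEEEproof}

For shallow networks we bound the uncertainty that remains after $\hy_1$ is observed. This takes two lemmas. The first is a dependence-balance argument \cite{HW}, and it accounts for adaptive encoders.

\begin{lemma}\label{lem:transcript}
$H(m,m'|\hy_1)\lesssim H(\hx_0|\hy_1)$.
\end{lemma}
\begin{IEEEproof}
Let $\Omega=(\hx_0,\hy_0)$, and reveal it one symbol at a time. The symbol $\hx_0[i]$ is a function of $(m,\hy_0^{i-1})$, and $\hy_0[i]$ is a function of $(m',\hx_0^{i-1})$. For any function $g$ and any $U$,
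\[
I(m;m'|U,g(m,U))\le I(m,g(m,U);m'|U)=I(m;m'|U),
\]
and the same holds for a function of $(m',U)$. Thus $I(m;m'|\Omega)\le I(m;m')\lesssim0$, where the last step uses (ii). The pair $(m,\Omega)$ contains $\hy_0$, and $(m',\Omega)$ determines $\hy_{L+1}$. By (iv),
\[
H(m,m'|\Omega)=H(m|m',\Omega)+H(m'|m,\Omega)+I(m;m'|\Omega)\lesssim0 .
\]
The claim follows because $\hy_1$ determines $\hy_0$.
\end{IEEEproof}

The second lemma applies submodularity to linear projections, much as the genie chains of \cite{WSJ} do.

\begin{lemma}\label{lem:proj}
Let $K\ge2$. There is a nonzero polynomial on $\mathbb R^{K\times K}$ such that the following holds whenever it does not vanish at $\Theta$. Let $X\in\mathbb Z^{K\times n}$ be random with finite entropy, and let $T_k=(X_k,\lfloor(\Theta X)_k\rfloor)$, where the subscript selects row $k$. Then, for every random variable $U$,
\[
2H(X|U)\le\sum_{k=1}^KH(T_k|U)+c(\Theta)\,n .
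\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:proj}.
\end{IEEEproof}

\begin{theorem}\label{thm:shallow}
Let $K\ge2$. For almost all gains the following bounds hold.
\begin{enumerate}
\item[(a)] If $L=2$ and $N_1=N_2=N\ge K$, then $C_\Sigma\le(N+\frac K2)\frac12\log P+O(1)$.
\item[(b)] If $L=1$ and $N_1=K$, then $C_\Sigma\le\frac{4K}3\cdot\frac12\log P+O(1)$.
\end{enumerate}
Both remain true if the relays within each layer share their outputs.
\end{theorem}
\begin{IEEEproof}
Put $\Theta=F_3B_2^{-1}F_1$ in case (a) and $\Theta=B_2^{-1}F_1$ in case (b). In each case $\Theta$ is a rational function of the gains that takes every value in $\mathbb R^{K\times K}$. So Lemma~\ref{lem:proj} applies for almost all gains. Take $X=\hx_0$ and $U=\hy_1$, and let $R_\Sigma=\sum_k(R_k+R'_k)$. By Lemmas~\ref{lem:transcript} and~\ref{lem:proj},
\begin{equation}\label{eq:master}
nR_\Sigma\lesssim H(\hy_1)+H(m,m'|\hy_1)\lesssim N_1\Lambda+\frac12\sum_{k=1}^KH(T_k|\hy_1).
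\end{equation}
Since $\hy_1$ determines $\hy_0$, property (iv) gives
\begin{equation}\label{eq:pair}
H(m_k,m'_k|\hy_1)\lesssim nR_k .
\end{equation}
Also, $\hx_{0,k}$ is a function of $(m_k,\hy_1)$. Finally, by (i), $\hy_1$ determines $s=F_1\hx_0+B_2\hx_2$ up to a bounded error in each entry.

\emph{Case (a).} We have $\Theta\hx_0=F_3B_2^{-1}s-F_3\hx_2$, and $\hy_{3,k}$ determines $(F_3\hx_2)_k$ up to a bounded error in each entry. So, given $(\hy_1,\hy_{3,k})$, each entry of $\lfloor(\Theta\hx_0)_k\rfloor$ has a bounded number of possible values. Hence
\[
H(T_k|\hy_1)\lesssim H(m_k,m'_k|\hy_1)+H(\hy_{3,k}|m_k,m'_k).
\]
The last term is the interference at right user $k$. Because this user decodes $m_k$,
\[
H(\hy_{3,k}|m_k,m'_k)=H(\hy_{3,k}|m'_k)-I(m_k;\hy_{3,k}|m'_k)\lesssim\Lambda-nR_k .
\]
Adding \eqref{eq:pair} gives $H(T_k|\hy_1)\lesssim\Lambda$. Then \eqref{eq:master} yields $nR_\Sigma\lesssim(N+K/2)\Lambda$.

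\emph{Case (b).} Now $\Theta\hx_0=B_2^{-1}s-\hx_2$. The sequence $\hy_1$ determines $\hy_2$, so $\hx_{2,k}$ is a function of $(m'_k,\hy_1)$. Hence $H(T_k|\hy_1)\lesssim H(m_k,m'_k|\hy_1)$. By \eqref{eq:pair} and its mirror image, this is $\lesssim n(R_k+R'_k)/2$. Then \eqref{eq:master} yields $nR_\Sigma\lesssim K\Lambda+nR_\Sigma/4$.

About the relays we used only that $\hx_l[i]$ is a function of $\hy_l^{i-1}$. This remains true under cooperation within a layer.
\end{IEEEproof}

\section{Transmission Schemes and Lower Bounds}\label{sec:lower}
In this section we keep $w$ pairs and $w$ relays in each layer, and we switch off the other nodes.

\subsection{From Constant Gains to Finite-Field States}
The network \eqref{eq:channel} is the union of two separate one-hop channels. In the \emph{even} channel the even layers transmit and the odd layers listen. In the \emph{odd} channel the roles are exchanged. Each of the two channels uses every link in exactly one direction, so it has $e=(L+1)w^2$ gains.

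Consider the noiseless version of either channel over $\Fp$. A \emph{state} is a choice of its $e$ gains in $\Fp$, that is, one $w\times w$ matrix for each link. A \emph{slot} is one use of this finite-field channel in a given state. A \emph{frame} consists of $p^e$ simultaneous slots, one in each state.

\begin{lemma}\label{lem:emul}
For almost all gains and every prime $p$, one use of the Gaussian network can implement $\ell(P)$ frames of the even channel and $\ell(P)$ frames of the odd channel. Each node acts only on its own symbols. The error probability tends to zero as $P\to\infty$, uniformly over the inputs, and
\[
\lim_{P\to\infty}\frac{\ell(P)\,p^e\log p}{\frac12\log P}=\eta_p,\qquad\text{where }\lim_{p\to\infty}\eta_p=1 .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:emul}. The proof uses the monomial directions of \cite{CJ,Motahari}, with receivers that decode integer coefficients as in \cite{NW,SA}.
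\end{IEEEproof}

\begin{definition}
A \emph{$(b,c)$-protocol} proceeds in rounds $t=1,2,\dots$. In round $t$, the layers $l\equiv t\pmod 2$ transmit in at most $c$ frames. Each node computes its symbols from its own data and from what it received in earlier rounds. Whenever a user transmits, it introduces $b$ new data symbols from $\Fp$. Its partner recovers them within a fixed number of rounds.
\end{definition}

\begin{lemma}\label{lem:proto}
For almost all gains, a $(b,c)$-protocol over $\Fp$ lets all $2w$ active users achieve $\eta_p\,b/(c\,p^e)$ DoF simultaneously.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:emul}.
\end{IEEEproof}

Let $\GL$ be the group of invertible $w\times w$ matrices over $\Fp$. Note that $|\GL|/p^{w^2}\to1$ as $p\to\infty$.

\subsection{Three or More Relay Layers}
\begin{theorem}\label{thm:deep}
If $L\ge3$, then for almost all gains any $w$ pairs can achieve $d_k=d'_k=1$ simultaneously.
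\end{theorem}
\begin{IEEEproof}
The protocol runs one independent \emph{thread} for each tuple
\[
(\sn F_2,\dots,\sn F_L,\ \sn U_0,\dots,\sn U_{L-2})\in\GL^{2L-2},
\]
and each thread uses one slot per round. The indices of $\sn U$ are taken modulo $L-1$. For a given thread, put $\sn G_1=\sn I$ and $\sn G_l=\sn F_l\sn G_{l-1}$, and define
\[
\sn M[t]=\sn U_{(t-1)/2}\quad(t\text{ odd}),\qquad \sn M'[t]=\sn U_{(t-L)/2}\quad(t\equiv L \bmod 2).
\]
These matrices satisfy
\begin{equation}\label{eq:M}
\sn M'[t]=\sn M[t-L+1],\qquad \sn M[t]=\sn M'[t-L+1].
\end{equation}

\emph{1) Choice of states.} In round $t$ the thread uses the following matrix on each link, according to the direction in which that link is active.
\begin{center}
\begin{tabular}{lcc}
\toprule
Link & Forward & Backward\\
\midrule
$1$ & $\sn M[t+1]$ & $\sn M[t]^{-1}$\\
$l=2,\dots,L$ & $\sn F_l$ & $\sn F_l^{-1}$\\
$L+1$ & $(\sn G_L\sn M'[t])^{-1}$ & $\sn G_L\sn M'[t+1]$\\
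\bottomrule
\end{tabular}
\end{center}
Link 1 involves $\sn U_i$ with $i=\lfloor t/2\rfloor$. Link $L+1$ involves $\sn U_j$ with $j=\lfloor(t-L+1)/2\rfloor$. The difference $i-j$ is $\lfloor(L-1)/2\rfloor$ or $\lceil(L-1)/2\rceil$. Since $L\ge3$, it lies between $1$ and $L-2$, so $i\not\equiv j\pmod{L-1}$.

It follows that the state is a bijective function of $(\sn F_2,\dots,\sn F_L,\sn U_i,\sn U_j)\in\GL^{L+1}$. Therefore each state in $\GL^{L+1}$ is requested by exactly $c=|\GL|^{L-3}$ threads, and the round fits into $c$ frames.

\emph{2) Encoding and relaying.} The left users send a new data vector $\sn a[t]\in\Fp^w$ in each even round, with user $k$ supplying entry $k$. The right users send a new vector $\sn b[t]$ in each round $t\equiv L+1\pmod 2$. All signals are zero for $t\le0$. The relay layers use the rules
\begin{align}
\sn x_1[t+1]&=\sn y_1[t]-\sum_{i=1}^{L-2}\sn x_1[t-2i+1],\label{eq:r1}\\
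\sn x_2[t+1]&=\sn y_2[t],\label{eq:r2}\\
\sn x_l[t+1]&=\sn y_l[t]-\sn x_l[t-1],\qquad 3\le l\le L.\label{eq:r3}
\end{align}
These rules act entrywise, so each relay needs only its own signals.

\emph{3) Propagation.} Let $\xi_l=\sn G_l^{-1}\sn x_l$ for $1\le l\le L$. By the table, the received signals are
\begin{align}
\sn y_1[t]&=\sn M[t+1]\,\sn a[t]+\xi_2[t],\label{eq:y1}\\
\sn G_l^{-1}\sn y_l[t]&=\xi_{l-1}[t]+\xi_{l+1}[t],\qquad 2\le l\le L-1,\label{eq:yl}\\
\sn G_L^{-1}\sn y_L[t]&=\xi_{L-1}[t]+\sn M'[t+1]\,\sn b[t].\label{eq:yL}
\end{align}
We claim that
\begin{equation}\label{eq:wave}
\xi_l[t]=\xi_1[t-l+1]+\xi_{l+1}[t-1],\qquad 2\le l\le L-1 .
\end{equation}
For $l=2$ this follows from \eqref{eq:r2} and \eqref{eq:yl}. If it holds for $l-1$, then \eqref{eq:r3} and \eqref{eq:yl} give
\[
\xi_l[t+1]=\big(\xi_1[t-l+2]+\xi_l[t-1]\big)+\xi_{l+1}[t]-\xi_l[t-1],
\]
which is the claim for $l$.

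Taking $l=L-1$ in \eqref{eq:wave}, and iterating \eqref{eq:wave} from $l=2$, we get
\[
\xi_{L-1}[t]=\xi_1[t-L+2]+\xi_L[t-1],\qquad
\xi_2[t]=\xi_L[t-L+2]+\sum_{i=1}^{L-2}\xi_1[t-2i+1].
\]
Insert these into \eqref{eq:yL} and \eqref{eq:y1}. The subtractions in \eqref{eq:r3} and \eqref{eq:r1} remove exactly the echoes, which leaves
\begin{equation}\label{eq:ends}
\xi_1[t]=\sn M[t]\,\sn a[t-1]+\xi_L[t-L+1],\qquad
\xi_L[t]=\sn M'[t]\,\sn b[t-1]+\xi_1[t-L+1].
\end{equation}

\emph{4) Decoding.} By the table, the left users receive $\sigma[t]=\sn M[t]^{-1}\xi_1[t]$ and the right users receive $\tau[t]=\sn M'[t]^{-1}\xi_L[t]$. By \eqref{eq:M} and \eqref{eq:ends},
\[
\sigma[t]=\sn a[t-1]+\tau[t-L+1],\qquad \tau[t]=\sn b[t-1]+\sigma[t-L+1].
\]
No matrix remains, so the pairs no longer interfere with one another. In particular,
\[
\sn b[t-L]=\sigma[t]-\sn a[t-1]-\sigma[t-2L+2],\qquad
\sn a[t-L]=\tau[t]-\sn b[t-1]-\tau[t-2L+2].
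\]
Left user $k$ knows entry $k$ of every term on the right side of the first identity. Right user $k$ knows entry $k$ of every term on the right side of the second.

We have built a $(b,c)$-protocol with $b=|\GL|^{2L-2}$ and $c=|\GL|^{L-3}$. Here $b/(cp^e)=(|\GL|/p^{w^2})^{L+1}$. Apply Lemma~\ref{lem:proto} and let $p\to\infty$.
\end{IEEEproof}

\begin{remark}
A packet needs $2(L-1)$ rounds to travel from layer 1 to layer $L$ and back. Thus $L-1$ packets are in flight, and $\sn U_0,\dots,\sn U_{L-2}$ are their alignment matrices. For $L=2$ there is only one packet. It would require the product of the three active link matrices (with the backward one inverted) to be diagonal, and this holds in a vanishing fraction of the states when $w\ge2$.
\end{remark}

\subsection{Two Relay Layers}
\begin{theorem}\label{thm:two}
If $L=2$, then for almost all gains any $w$ pairs can achieve $d_k=d'_k=3/4$ simultaneously.
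\end{theorem}
\begin{IEEEproof}
We describe an even round. An odd round is its mirror image. In the state $(\sn A,\sn B,\sn C)$, the even channel is
\[
\sn y_1=\sn A\sn x_0+\sn B\sn x_2,\qquad \sn y_3=\sn C\sn x_2 .
\]
We say that a layer \emph{holds} a vector if its $r$th relay knows entry $r$. We maintain the following invariant: before a relay layer transmits, it holds exactly $3|\GL|^2$ vectors of the form $\sn M\tau$ for each $\sn M\in\GL$. Initially all the vectors $\tau$ are zero.

The round has one block of four slots for each $(\sn A,\sn B,\sn C)\in\GL^3$. Put $\sn E=\sn B\sn C^{-1}$. The block takes three new data vectors $\sn a_1,\sn a_2,\sn a_3$ from the left users, and three held vectors
\[
\sn v_1=\sn C^{-1}\tau_1,\qquad \sn v_2=\sn C^{-1}\tau_2,\qquad \sn v_3=\sn B^{-1}\sn A\tau_3
\]
from layer 2. As the block ranges over $\GL^3$, each of $\sn C^{-1}$ and $\sn B^{-1}\sn A$ takes every value in $\GL$ exactly $|\GL|^2$ times. So the held vectors can be assigned to the blocks one-to-one, by a rule fixed in advance. The four slots are as follows.
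\begin{center}
\begin{tabular}{clccc}
\toprule
Slot & State & $\sn x_0$ & $\sn x_2$ & $\sn y_3$\\
\midrule
1 & $(\sn A,\sn B,\sn C)$ & $\sn a_2+\sn a_3$ & $\sn v_1+\sn v_3$ & $\tau_1+\sn C\sn v_3$\\
2 & $(\sn A+\sn E,\sn B,\sn C)$ & $\sn a_2$ & $\sn v_1+\sn v_2$ & $\tau_1+\tau_2$\\
3 & $(\sn A,\sn B+\sn A\sn C,\sn C)$ & $\sn a_1+\sn a_2$ & $\sn v_1$ & $\tau_1$\\
4 & $(\sn A,\sn B,\sn C+\sn A^{-1}\sn B)$ & $\sn a_3$ & $\sn v_3$ & $\sn C\sn v_3+\tau_3$\\
\bottomrule
\end{tabular}
\end{center}
In each row the state is an injective function of $(\sn A,\sn B,\sn C)$. Hence the round fits into four frames. From the last column, right user $k$ obtains entry $k$ of $\tau_1$, $\tau_2$ and $\tau_3$.

Let $\sn r_j$ be the output of layer 1 in slot $j$, and let $\sn r_0=\sn r_1-\sn r_4$. Direct substitution gives $\sn r_0=\sn A\sn a_2+\sn E\tau_1$ and
\[
\sn r_3-\sn r_0=\sn A(\sn a_1+\tau_1),\qquad
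\sn r_2-\sn r_0=\sn E(\sn a_2+\tau_2),\qquad
\sn r_4=\sn A(\sn a_3+\tau_3).
\]
Layer 1 computes these three vectors entrywise. Each of $\sn A$ and $\sn E$ takes every value in $\GL$ exactly $|\GL|^2$ times, so layer 1 now satisfies the invariant.

In summary, an even round delivers every $\tau$ to the right users and hands $\sigma=\sn a+\tau$ to layer 1. The next odd round delivers this $\sigma$ to the left users and hands $\tau^+=\sn b+\sigma$ to layer 2, where $\sn b$ is new data of the right users. One round later the right users receive $\tau^+$ and compute $\sn a=\tau^+-\sn b-\tau$ entrywise. The left users decode in the same way.

This is a $(3|\GL|^3,4)$-protocol. Apply Lemma~\ref{lem:proto} and let $p\to\infty$.
\end{IEEEproof}

\section{Closing the Gap between the Upper and Lower Bounds}\label{sec:gap}
\begin{theorem}\label{thm:main}
The following statements hold for almost all gains, in both the reciprocal and the non-reciprocal model.
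\begin{enumerate}
\item[(a)] If $L\ge3$, then $d_\Sigma=2w$.
\item[(b)] If $L\ge3$ and $w=\min\{K,N_1,N_L\}$, then
\[
\mathcal D=\Big\{(d_k,d'_k)_k\in[0,1]^{2K}:\ \sum_{k=1}^K\max\{d_k,d'_k\}\le w\Big\}.
\]
\item[(c)] If $L=2$ and $N_1=N_2=K\ge2$, then $d_\Sigma=3K/2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part (a) combines Theorems~\ref{thm:cut} and~\ref{thm:deep}. Part (c) combines Theorems~\ref{thm:shallow}(a) and~\ref{thm:two}.

For (b), the converse follows from Theorem~\ref{thm:cut} and Lemma~\ref{lem:genie}. For achievability, put $\mu_k=\max\{d_k,d'_k\}$. The polytope $\{\mu\in[0,1]^K:\sum_k\mu_k\le w\}$ has as its vertices the indicator vectors of the sets of at most $w$ pairs. Time sharing between these sets, with Theorem~\ref{thm:deep} applied to each, gives every pair $\mu_k$ DoF in both directions.
\end{IEEEproof}

\begin{corollary}
Let every relay layer have $K\ge2$ relays. For almost all gains, $d_\Sigma=2K$ if and only if $L\ge3$.
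\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:main}(a) with Theorem~\ref{thm:shallow}.
\end{IEEEproof}

\section{Extensions}\label{sec:ext}
The proof of Lemma~\ref{lem:round} does not use the layered structure, so the lemma applies to each of the following networks. The achievability statements again hold for almost all gains.

\subsection{Multiple Antennas}
Let the users of pair $k$ have $M_k$ and $M'_k$ antennas. Let relay layer $l$ have $N_l$ antennas in total, grouped into nodes in any way. For $L\ge3$,
\[
d_\Sigma=2\min\Big\{\sum_k\min\{M_k,M'_k\},\,N_1,\dots,N_L\Big\}.
\]
The converse is the cut-set bound, applied around each user and at each relay layer. For achievability, treat every antenna as a separate node and apply Theorem~\ref{thm:deep}. Thus cooperation within the relay layers does not increase the sum DoF.

\subsection{Half-duplex Nodes}
Suppose that each node $v$ listens for a fraction $\theta_v$ of the time, on a schedule fixed in advance, and transmits otherwise. For $L\ge3$ we then have $d_\Sigma=w$.

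In our protocols no node transmits and listens in the same round. Running one parity of the protocol, rather than both as in Appendix~\ref{app:emul}, therefore achieves $w$.

For the converse, property (iii) becomes $H(\hy_v)\lesssim\theta_v\Lambda$ and $H(\hx_v)\lesssim(1-\theta_v)\Lambda$. As in Theorem~\ref{thm:cut}, each of $n\sum_kR_k$ and $n\sum_kR'_k$ is $\lesssim\min\{H(\hx_l),H(\hy_l)\}\lesssim N_l\Lambda/2$ for every relay layer $l$. Their sum is also $\lesssim H(\hx_0)+H(\hy_0)\lesssim K\Lambda$.

\subsection{Multi-hop Star Networks}
Replace the relay of the star channel in \cite{CSA} by a hub layer of $N$ separate relays. Attach any number of branches to the hub. Each branch is a chain of zero or more relay layers that ends in a layer of users. Every user has an independent message for every user in the other branches.

\begin{corollary}
Suppose that two of the branches have at least $N$ nodes in each of their layers, and together contain at least two relay layers. Then $d_\Sigma=2N$.
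\end{corollary}
\begin{IEEEproof}
These two branches and the hub form a network with $L\ge3$ and width $N$, so $2N$ is achievable.

The converse follows \cite{CSA}. Order the branches. Give an observer the rounded hub outputs and all messages sent from earlier to later branches. It can simulate the first branch and so learn all messages intended for that branch, up to $O(n)$ bits. It then has all messages of the second branch, and it continues in the same way. Hence the messages from later to earlier branches carry at most $N$ DoF. Reversing the order bounds the remaining messages by $N$ as well.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We have answered the DoF question of \cite{CSA} for all fully connected layered networks with at least three relay layers. Their sum DoF equals the cut-set bound, which is twice the one-way value. For $K\ge2$ pairs and $K$ relays per layer, three layers are also necessary, and two layers give exactly $3K/2$.

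Some cases are not settled here. They include two-layer networks of general sizes, the full DoF region when an interior layer is the only bottleneck, and networks with links inside a layer. The schemes also rely on exact knowledge of the gains and approach their limits only at very high power. Whether extra hops give a comparable benefit at moderate power remains open.

\appendices
\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
For every node $v$ and time $i$, define
\[
\phi_v[i]=y_v[i]-\hy_v[i]\in[0,1),\qquad
\epsilon_v[i]=\hy_v[i]-\Big\lfloor\sum_uh_{vu}\hx_u[i]\Big\rfloor\in\mathbb Z .
\]
Let $\Phi=(\phi,\epsilon)$ collect all of these variables. Given $\Phi$, the sequence $\hy_v^{i}$ determines $y_v^{i}$. This proves (i). Together with Fano's inequality it also proves (iv).

An integer random variable with second moment at most $s$ has entropy at most $\frac12\log(2\pi\mathrm e(s+\frac1{12}))$. The second moments of $\hx_v[i]$ and $\hy_v[i]$, averaged over $i$, are at most a constant times $P$. Concavity of the logarithm then gives (iii). Since $|\epsilon_v[i]|\le|z_v[i]|+1+\sum_u|h_{vu}|$, the same entropy bound gives $H(\epsilon)\lesssim0$.

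Let $\nu$ be the number of nodes. Given the messages and all noise before time $i$, the inputs at time $i$ are fixed. The $\nu$ variables $\phi_v[i]$ are then independent, and each is a unit-variance Gaussian reduced modulo 1. Such a variable has density at most $1+(2\pi)^{-1/2}<2$. By the chain rule, $h(\phi|m,m')\ge-\nu n$. Also $h(\phi)\le0$, because $\phi$ lies in a unit cube. Therefore
\[
I(m,m';\Phi)\le I(m,m';\phi)+H(\epsilon)\le\nu n+H(\epsilon)\lesssim0,
\]
which is (ii).

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}
For a subspace $V$ of row vectors in $\mathbb R^K$, fix a matrix $M_V$ whose rows form a basis of $V$. Put $X_V=\lfloor M_VX\rfloor$ and $f(V)=H(X_V|U)$. For $V=\mathbb R^K$ take the identity matrix, so that $f(\mathbb R^K)=H(X|U)$. Only finitely many subspaces will occur.

If $V\subseteq V'+V''$, then $(X_{V'},X_{V''})$ determines each entry of $M_VX$ up to a bounded error. Hence $H(X_V|X_{V'},X_{V''})\lesssim0$. Now apply submodularity of entropy to $(X_V,X_{V\cap V'})$ and $(X_{V'},X_{V\cap V'})$. This gives
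\begin{equation}\label{eq:sub}
f(V+V')+f(V\cap V')\lesssim f(V)+f(V').
\end{equation}

Let $V_k$ be spanned by the $k$th unit vector and row $k$ of $\Theta$. Then $f(V_k)\lesssim H(T_k|U)$. Put $s=\lfloor K/2\rfloor$, $\mathcal A=\{1,\dots,s\}$ and $\mathcal B=\{s+1,\dots,2s\}$. Let $V_{\mathcal A}=\sum_{k\in\mathcal A}V_k$ and $V_{\mathcal B}=\sum_{k\in\mathcal B}V_k$. Assume that the submatrices $\Theta_{\mathcal{AB}}$ and $\Theta_{\mathcal{BA}}$ are invertible.

If $K$ is even, then $V_{\mathcal A}=V_{\mathcal B}=\mathbb R^K$. Repeated use of \eqref{eq:sub} gives $2f(\mathbb R^K)\lesssim\sum_kf(V_k)$, as required.

If $K$ is odd, then $V_{\mathcal A}$ and $V_{\mathcal B}$ are hyperplanes. In the blocks $(\mathcal A,\mathcal B,\{K\})$, their normal vectors are
\[
u=(0,\,-\Theta_{\mathcal{AB}}^{-1}\Theta_{\mathcal AK},\,1),\qquad
u'=(-\Theta_{\mathcal{BA}}^{-1}\Theta_{\mathcal BK},\,0,\,1).
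\]
The quantity
\[
(\Theta u)_K-(\Theta u')_K=\Theta_{K\mathcal A}\Theta_{\mathcal{BA}}^{-1}\Theta_{\mathcal BK}-\Theta_{K\mathcal B}\Theta_{\mathcal{AB}}^{-1}\Theta_{\mathcal AK}
\]
is a nonzero rational function of $\Theta$. Assume that it does not vanish. Since $u_K=u'_K=1$, no nontrivial combination of $u$ and $u'$ is then orthogonal to $V_K$. Consequently
\[
V_{\mathcal A}+V_{\mathcal B}=\mathbb R^K,\qquad (V_{\mathcal A}\cap V_{\mathcal B})+V_K=\mathbb R^K .
\]
By \eqref{eq:sub},
\[
\sum_kf(V_k)\gtrsim f(V_{\mathcal A})+f(V_{\mathcal B})+f(V_K)
\gtrsim f(\mathbb R^K)+f(V_{\mathcal A}\cap V_{\mathcal B})+f(V_K)\gtrsim2f(\mathbb R^K).
\]
All of our assumptions on $\Theta$ hold outside the zero set of one nonzero polynomial.

\section{Proofs of Lemmas~\ref{lem:emul} and~\ref{lem:proto}}\label{app:emul}
We use the following consequence of the theorem of Kleinbock and Margulis \cite[Thm.~A]{KM}. Let $f_0=1,f_1,\dots,f_{D-1}$ be distinct monomials on $\mathbb R^e$ that include the coordinate functions. For almost every $h\in\mathbb R^e$ there is a $c_0>0$ such that
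\begin{equation}\label{eq:KM}
\Big|\sum_{j=0}^{D-1}q_jf_j(h)\Big|\ge c_0\big(\max_j|q_j|\big)^{-(D-1/2)}
\qquad\text{for all nonzero }q\in\mathbb Z^D .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:emul}}
Consider either of the two channels, and let $h=(h_{vu})\in\mathbb R^e$ be its gains. Introduce one indeterminate $Z_{vu}$ for each gain. Take all $D=(p+1)^e$ monomials of degree at most $p$ in each indeterminate. For almost every $h$, \eqref{eq:KM} holds for these monomials and for all primes $p$ at once. Put
\[
\beta=2wp,\qquad \ell=\Big\lfloor\frac{\log P}{2(D+1)\log\beta}\Big\rfloor .
\]

\emph{Transmitters.} The symbols that node $u$ sends in frame $i\in\{0,\dots,\ell-1\}$ form a function from the set of states $\Fp^e$ to $\Fp$. Every such function is given by a unique polynomial of degree at most $p-1$ in each indeterminate. Let $g_u^{(i)}\in\mathbb Z[Z]$ be this polynomial, with its coefficients taken in $\{0,\dots,p-1\}$. Node $u$ transmits
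\[
x_u=\lambda\,g_u(h),\qquad\text{where}\quad g_u=\sum_{i=0}^{\ell-1}\beta^ig_u^{(i)},\qquad \lambda=c_1\sqrt P\,\beta^{-\ell}.
\]
The coefficients of $g_u$ lie in $[0,\beta^\ell)$. So a constant $c_1=c_1(h,p)>0$ can be chosen such that $|x_u|\le\sqrt P$ always.

\emph{Receivers.} Node $v$ receives $\lambda\Psi_v(h)+z_v$, where
\[
\Psi_v=\sum_{i=0}^{\ell-1}\beta^i\Psi_v^{(i)},\qquad \Psi_v^{(i)}=\sum_uZ_{vu}\,g_u^{(i)} .
\]
The node has at most $2w$ neighbors, so the coefficients of $\Psi_v^{(i)}$ lie in $[0,\beta)$. Thus $\Psi_v$ is a combination of the $D$ monomials with integer coefficients in $[0,\beta^\ell)$. By \eqref{eq:KM}, two different polynomials of this kind give noiseless outputs that differ by at least
\[
c_0c_1\sqrt P\,\beta^{-\ell(D+1/2)}\ge c_0c_1P^{1/(4D+4)}\longrightarrow\infty .
\]
Nearest-point decoding therefore recovers $\Psi_v$, with an error probability that tends to zero uniformly over the inputs.

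The base-$\beta$ digits of the coefficients of $\Psi_v$ give every $\Psi_v^{(i)}$. The node reduces $\Psi_v^{(i)}$ modulo $p$ and evaluates it at a state $\sn h\in\Fp^e$. The result is $\sum_u\sn h_{vu}\,g_u^{(i)}(\sn h)$, which is its output in the slot of frame $i$ that has state $\sn h$. Finally,
\[
\eta_p=\frac{p^e}{(p+1)^e+1}\cdot\frac{\log p}{\log(2wp)}\longrightarrow1\qquad\text{as }p\to\infty .
\]

\subsection{Proof of Lemma~\ref{lem:proto}}
Run $\ell$ copies of the protocol, and run another $\ell$ copies delayed by one round. In each round one group uses the even channel and the other uses the odd channel. By Lemma~\ref{lem:emul}, a round takes $c$ uses of the Gaussian network.

Call $J$ consecutive rounds a \emph{run}, and reset all nodes between runs. In a run, each user conveys $(J-J_0)b\ell$ symbols to its partner, where $J_0$ depends only on the protocol. A run can fail only if one of its $Jc$ channel uses is decoded wrongly. For fixed $J$ and $p$, the probability $\delta$ of this event tends to zero as $P\to\infty$.

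Let all users draw their data blocks uniformly and independently from run to run. The channel from the block of a user to its partner's estimate is then memoryless. By Fano's inequality, its mutual information is at least $(1-\delta)(J-J_0)b\ell\log p-1$. Independent random outer codes over many runs achieve this rate for all users simultaneously. The power constraints hold for every choice of the codes.

Divide by $Jc\cdot\frac12\log P$, let $P\to\infty$, and then let $J\to\infty$. Each user achieves $\eta_p\,b/(c\,p^e)$ DoF.

\begin{thebibliography}{99}
\bibitem{Wilson} M.~P. Wilson, K.~Narayanan, H.~D. Pfister, and A.~Sprintson, ``Joint physical layer coding and network coding for bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.
\bibitem{Nam} W.~Nam, S.-Y. Chung, and Y.~H. Lee, ``Capacity of the Gaussian two-way relay channel to within 1/2 bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.
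\bibitem{Zhang} S.~Zhang, S.~C. Liew, and P.~P. Lam, ``Hot topic: Physical-layer network coding,'' in \emph{Proc. ACM MobiCom}, 2006.
\bibitem{CSA} A.~Chaaban, A.~Sezgin, and A.~S. Avestimehr, ``Approximate sum-capacity of the Y-channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{Gou} T.~Gou, S.~A. Jafar, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' arXiv:1012.2350.
\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014; arXiv:1210.2143.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S.~A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{TianYener} Y.~Tian and A.~Yener, ``Degrees of freedom for the MIMO multi-way relay channel,'' arXiv:1308.1389.
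\bibitem{LiuTao} K.~Liu and M.~Tao, ``Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels,'' arXiv:1405.0718.
\bibitem{LLL} K.~Lee, N.~Lee, and I.~Lee, ``Achievable degrees of freedom on MIMO two-way relay interference channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~12, no.~4, 2013.
\bibitem{AAW} M.~Ashraphijuo, V.~Aggarwal, and X.~Wang, ``On the DoF of two-way $2\times2\times2$ relay networks with or without relay caching,'' arXiv:1611.08660.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
\bibitem{Motahari} A.~S. Motahari, S.~Oveis-Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
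\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.
\bibitem{AnandKumar} M.~Anand and P.~R. Kumar, ``A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{WSJ} C.~Wang, H.~Sun, and S.~A. Jafar, ``Genie chains: Exploring outer bounds on the degrees of freedom of MIMO interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.
\bibitem{NW} U.~Niesen and P.~Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.
\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, no.~1, 1998.
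\end{thebibliography}
\end{document}
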